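# The Gehring–Hayman inequality in arbitrary plane domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a plane domain with at least two boundary points. We prove that the Euclidean length of a hyperbolic geodesic arc in $\Omega$ is at most $K^n$ times that of any homotopic curve. Here $K$ is an absolute constant and $n$ measures winding in the homotopy class. One may take $n=1$ if $\Omega$ is simply connected, if the class contains a line segment, or if the geodesic is a shortest one. It follows that every curve in every such domain can be replaced by a hyperbolic geodesic with the same endpoints and at most $K$ times its length. We also characterize the domains in which one constant serves for all homotopy classes, and prove a sharp inequality of Hall's type that requires neither starlikeness nor univalence.

## 1. Introduction and the Main Theorem

A conformal map of the unit disk $\mathbb D$ bends the radii, and it is an old question how much length this can add. For $f$ analytic in $\mathbb D$, let $C(r,\theta)$ be the image of $[0,re^{i\theta}]$, and denote its length by
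$$\ell(r,\theta)=\int_0^r|f'(\rho e^{i\theta})|\,d\rho .$$
Sheil-Small [19] studied the best constant in the inequality
$$\ell(r,\theta)\le M|f(re^{i\theta})| \tag{1}$$
for starlike and convex functions. Hall [11, 12] showed that it is $2$ for starlike functions and $\pi/2$ for those of order $\frac12$. Hästö and Ponnusamy [13] proved his conjecture for every order, and pointed out how little is known for other families.

Behind (1) stands the theorem of Gehring and Hayman [10]. Write $L$ for Euclidean length. If $\Gamma$ is a hyperbolic geodesic arc in a simply connected domain, and $J$ is any curve in the domain with the same endpoints, then
$$L(\Gamma)\le K\,L(J) \tag{2}$$
with an absolute constant $K$. Jaenisch [15] showed that the best constant lies between $4.56$ and $17.45$. Inequality (1) is the case in which $J$ is straight.

In this article we remove the assumption of simple connectivity. Throughout, $\Omega\subset\mathbb C$ is a domain with at least two finite boundary points, and $\lambda|dw|$ is its hyperbolic metric of curvature $-1$. Curves are rectifiable, and homotopies keep the endpoints fixed. Each homotopy class contains exactly one geodesic arc. These arcs are the ray images under universal covering maps $\mathbb D\to\Omega$.

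There are two obstacles to (2).

**Example 1.** Let $\Omega=\{|w|>1\}$, and let $J$ run $m$ times around $|w|=2$. In the half-plane of $\log w$, the homotopic geodesic is a circular arc of radius greater than $\pi m$, centered on the boundary. Thus $L(\Gamma)\ge 2(e^{\pi m}-2)$, whereas $L(J)=4\pi m$.

**Example 2.** Let $\Omega=\mathbb C\setminus([-R,-\eta]\cup[\eta,R])$. The hyperbolic distance from $i$ to $-i$ stays bounded as $\eta\to0$. Comparison with $\mathbb C\setminus\{\pm\eta\}$ shows that the hyperbolic length of paths through the gap tends to infinity. For small $\eta$, a shortest geodesic therefore goes around the slits. Its length is at least $2R$, although $[-i,i]\subset\Omega$.

So we must respect homotopy classes, and we must measure winding. A *bridge* of $\Omega$ is a set of one of the following two kinds:

- an open segment with both ends on $\partial\Omega$ that is a diameter of an open disk contained in $\Omega$;
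- an open ray starting on $\partial\Omega$ that is the inner normal to the edge of an open half-plane contained in $\Omega$.

Lift a curve $J$ to the universal cover. We let $n(J)$ be the largest number of lifts of a single bridge that the lifted curve meets, or $1$ if it meets none. This number is finite, because $J$ splits into finitely many pieces, each lying in a disk in $\Omega$. It equals $1$ if $\Omega$ is simply connected, and also if $J$ meets each bridge in at most one subarc.

**Theorem 1.** *There is an absolute constant $K$ with the following property. Let $\Gamma$ be a hyperbolic geodesic arc in $\Omega$ whose homotopy class contains a curve $J_0$ with $n(J_0)\le n$. Then*
$$L(\Gamma)\le K^n L(J)\quad\text{for every curve } J \text{ homotopic to }\Gamma .$$

Exponential growth in $n$ cannot be avoided, since $n(J)=m+1$ in Example 1.

**Corollary 1.** *With the same $K$, the following hold in every $\Omega$.*

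(a) *For every curve $J$ there is a hyperbolic geodesic arc $\Gamma$ with the same endpoints such that $L(\Gamma)\le KL(J)$.*

(b) *If $\Gamma$ realizes the hyperbolic distance between its endpoints, then $L(\Gamma)\le KL(J)$ for every $J$ homotopic to $\Gamma$.*

(c) *Let $f:\mathbb D\to\Omega$ be a universal covering map with $f(0)=0$. If $C(r,\theta)$ is homotopic in $\Omega$ to the segment $[0,f(re^{i\theta})]$, then $\ell(r,\theta)\le K|f(re^{i\theta})|$.*

For simply connected $\Omega$, each of (a) and (b) is the Gehring–Hayman theorem.

Our second result makes no assumption on the homotopy class. Let $\iota(w)$ be the hyperbolic injectivity radius of $\Omega$ at $w$.

**Theorem 2.** *There is an absolute constant $C$ such that, whenever $J$ is homotopic to a geodesic arc $\Gamma$ and $\varepsilon>0$, the part of $\Gamma$ on which $\iota\ge\varepsilon$ has length at most $e^{C(1+1/\varepsilon)}L(J)$. Moreover, a domain satisfies (2) in all homotopy classes, with some constant, if and only if $\inf\iota>0$.*

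The condition $\inf\iota>0$ is equivalent to uniform perfectness of $\widehat{\mathbb C}\setminus\Omega$ [4, 18].

When the competitor is a straight segment omitted by the function, we can give the exact constant. Put
$$M_0=\frac\pi4\int_0^\pi\Big|\cos\Big(\frac\pi2e^{it}\Big)\Big|\,dt\approx3.43 .$$

**Theorem 3.** *Let $g$ be analytic in $S=\{0<\operatorname{Im}z<\pi\}$ and continuous on $S\cup\mathbb R$. Suppose that $g$ maps $\mathbb R$ homeomorphically onto $(-1,1)$ and that $g(S)$ does not meet $[-1,1]$. Then*
$$\int_{\mathbb R}|g'(x+\tfrac{i\pi}2)|\,dx\le 2M_0 .$$
*Equality holds for $g(z)=\sin(\frac\pi2\tanh\frac z2)$, a universal covering map of $\mathbb C\setminus[-1,1]$.*

**Corollary 2.** *If $f$ is univalent in $\mathbb D$, $f(0)=0$ and $[0,f(re^{i\theta})]\subset f(\mathbb D)$, then (1) holds with $M=M_0$.*

We do not claim that $M_0$ is optimal for univalent functions. Nor do we determine the best $K$, and the value given by our proof is very large.

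Inequality (2) has been extended to quasihyperbolic geodesics [14], conformal densities [7], Gromov hyperbolic domains [6] and meromorphic univalent functions [5]. In those results the constant depends on the geometry or on the class of maps. Together with a separation property, the quasihyperbolic version in fact characterizes Gromov hyperbolicity [1]. For arbitrary plane domains, the closest works are those of Beardon and Carne [3], who compare the Euclidean and hyperbolic lengths of geodesics, and of Buckley and Herron [8], who show that hyperbolic and quasihyperbolic quasi-geodesics are the same curves. We know of no earlier form of (2) with an absolute constant for multiply connected domains.

We use two classical theorems.

**Theorem A** (Jørgensen [16]; see also Minda [17]). *If $\Delta\subset\Omega$ is an open disk or half-plane, then any two points of $\Delta$ are joined by a hyperbolically shortest path of $\Omega$ that lies in $\Delta$. In particular, each lift of $\Delta$ to the universal cover is hyperbolically convex.*

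**Theorem B** ([2, §8.3]). *In a Fuchsian group without elliptic elements, two elements that both move a given point by less than $2\operatorname{arsinh}1$ lie in a common cyclic subgroup.*

The device of cutting $J$ at its crossings with $\Gamma$ and reflecting the pieces goes back to [10]. Jensen's inequality plays a part similar to its role in [13]. The use of large annuli to describe the hyperbolic metric is familiar from [4, 8], and bridges are the edges of the Gabriel graph [9] of the complement. The new points are that (2) follows from a bound on the turning of $\Gamma$ alone, and that bridges supply such a bound.

## 2. Proof of Theorem 1

### 2.1. Part 1: Reduction to a bound for the turning

Our model of the hyperbolic plane is the strip $\Sigma=\{|\operatorname{Im}z|<\pi/2\}$ with the metric $|dz|/\cos(\operatorname{Im}z)$. The real axis is a geodesic of unit speed.

We may assume that $\Gamma$ is not constant. Choose the covering map $f:\Sigma\to\Omega$ so that $\Gamma$ is the restriction of $f$ to a real interval $[t_-,t_+]$. The curves homotopic to $\Gamma$ are then the images of the curves in $\Sigma$ from $t_-$ to $t_+$. Set
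$$k(t)=\operatorname{Im}\frac{f''(t)}{f'(t)},\qquad \delta(t)=\min\{1,\,t-t_-,\,t_+-t\},\qquad N(u)=\frac1\pi\log\coth\frac{|u|}2 .$$
Thus $k$ is the rate at which the tangent of $\Gamma$ turns. For $u>0$,
$$N(u)=\frac2\pi\sum_{j\ge1\text{ odd}}\frac{e^{-ju}}j .$$
Hence $e^uN(u)$ is decreasing on $(0,\infty)$, and $\int_{\mathbb R}N=\pi/2$.

**Lemma 1.** *For $t_-<t<t_+$ let*
$$V(t)=\min\Big\{2\pi\sup_{(t_-,t_+)}\delta|k|,\ \int_{t_-}^{t_+}N(t-\tau)|k(\tau)|\,d\tau\Big\}.$$
*Then every $J$ homotopic to $\Gamma$ satisfies*
$$\int_{t_-}^{t_+}e^{-V(t)}|f'(t)|\,dt\le L(J).$$

*Proof.* By approximation and erasure of loops, we may assume that the lift of $J$ is a simple polygonal arc meeting $\mathbb R$ in finitely many points. Cut it at its intersections with $[t_-,t_+]$. Each piece $\sigma$ joins two points $a<b$ of this interval, and the intervals $[a,b]$ cover $[t_-,t_+]$. It therefore suffices to prove that
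$$\int_a^be^{-V}|f'|\,dt\le L(f\circ\sigma). \tag{3}$$

The arcs $\sigma$ and $[a,b]$ bound a Jordan polygon $D\subset\Sigma$. By symmetry we may suppose that $D$ lies above $(a,b)$ near that interval. Let $\varphi$ map $P=\{0<\operatorname{Im}z<\pi/2\}$ conformally onto $D$, taking $\mathbb R$ increasingly onto $(a,b)$ and the upper edge onto $\sigma$. Reflection extends $\varphi$ to an analytic map $\Sigma\to\Sigma$. The extension need not be injective, but it takes no value in $[a,b]$ off the real axis.

We claim that
$$0<\varphi'(x)\le1\quad\text{and}\quad\varphi'(x)\le4\,\delta(\varphi(x))\qquad(x\in\mathbb R). \tag{4}$$
The first bound is the Schwarz–Pick lemma. For the second, note that $\varphi$ omits $a$ and $b$. We can thus write
$$\varphi=\frac{a+b}2+\frac{b-a}2\sin\psi,$$
with $\psi$ analytic in $\Sigma$ and $\psi(\mathbb R)=(-\frac\pi2,\frac\pi2)$. The function $\psi$ is real only on $\mathbb R$. Hence $2\psi/\pi$ maps $\Sigma$ into $\tanh\Sigma$, the plane slit along $(-\infty,-1]$ and $[1,\infty)$. The Schwarz–Pick lemma gives $2\psi'/\pi\le1-(2\psi/\pi)^2$ on $\mathbb R$. With $\eta=\frac\pi2-|\psi|$, this implies $\psi'\le2\eta$, and so
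$$(\sin\psi)'\le2\eta\sin\eta\le4(1-\cos\eta)=4(1-|\sin\psi|).$$
Therefore $\varphi'\le4\min\{\varphi-a,\,b-\varphi\}$, and (4) follows.

Now put $g=f\circ\varphi$ and $u=\log|g'|$. The function $u$ is harmonic in $P$. Since $\varphi$ is real on $\mathbb R$,
$$u_y(x)=-\operatorname{Im}\frac{g''(x)}{g'(x)}=-k(\varphi(x))\,\varphi'(x)\qquad(x\in\mathbb R).$$
By the Schwarz–Christoffel formula, $u$ grows at most linearly at the two ends of $P$. Its only boundary singularities are finitely many logarithmic ones on the upper edge.

We may therefore apply Green's formula in $P$ to $u$ and $\log|\coth\frac{z-x}2|$. The latter function vanishes on the upper edge, and its normal derivative vanishes on $\mathbb R\setminus\{x\}$. We obtain
$$u(x)=\int_{\mathbb R}\frac{u(\xi+\frac{i\pi}2)}{\pi\cosh(x-\xi)}\,d\xi+\int_{\mathbb R}N(x-\xi)\,k(\varphi(\xi))\,\varphi'(\xi)\,d\xi .$$

The last integral is at most $V(\varphi(x))$. Indeed, the second bound in (4) shows that it is at most $2\pi\sup\delta|k|$. The first bound gives $N(x-\xi)\le N(\varphi(x)-\varphi(\xi))$, and the substitution $\tau=\varphi(\xi)$ then yields the other term in the minimum.

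The kernel $1/(\pi\cosh\xi)$ has integral $1$. By Jensen's inequality,
$$e^{-V(\varphi(x))}|g'(x)|\le\int_{\mathbb R}\frac{|g'(\xi+\frac{i\pi}2)|}{\pi\cosh(x-\xi)}\,d\xi .$$
Integration in $x$ proves (3). $\square$

Theorem 1 is thus reduced to the inequality
$$\delta(t)\,|k(t)|\le320\,n\qquad(t_-<t<t_+). \tag{5}$$

### 2.2. Part 2: Proof of the Inequality (5)

We shall use Bieberbach's inequality in the form $|F''(z)/F'(z)|\le4/\rho$, valid when $F$ is univalent in the disk of radius $\rho$ about $z$. It settles (5) except where some deck transformation has small displacement. To treat that case we introduce suitable coordinates.

Each nontrivial deck transformation lies in a unique maximal cyclic subgroup $\langle T\rangle$ of the deck group. There is a conformal map $\zeta=x+iy$ of $\Sigma$ onto
$$X=\{0<x<\Lambda\},\qquad 0<\Lambda\le\infty,$$
that conjugates $T^{\pm1}$ to $\zeta\mapsto\zeta\pm2\pi i$. Here $\Lambda=\infty$ exactly when $T$ is parabolic. We call $\zeta$ a *collar coordinate*, and we put
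$$F=f\circ\zeta^{-1},\qquad s=\min\{x,\Lambda-x\}.$$

The hyperbolic metric of $X$ is $|d\zeta|/h$, where $h=\frac\Lambda\pi\sin\frac{\pi x}\Lambda$, or $h=x$ if $\Lambda=\infty$. In both cases $2s/\pi\le h\le s$ and $|dh/dx|\le1$. It follows that the hyperbolic distance $d$ satisfies
$$d(\zeta,\zeta+2\pi i)\le\frac{2\pi}h,\qquad d(\zeta,\zeta+2\pi im)\ge\log\Big(1+\frac{2\pi}s\Big)\quad(m\in\mathbb Z\setminus\{0\}). \tag{6}$$

Along the real axis of $\Sigma$ we regard $x,y,h,s$ as functions of $t$. This curve is a geodesic of unit speed, and vertical translations of $X$ are isometries. Hence $y'/h^2$ is a constant $p$, which is Clairaut's relation. We record that
$$|\zeta'|=h,\qquad y'=ph^2,\qquad |p|\,h\le1,\qquad|(\log h)'|\le1. \tag{7}$$

**Lemma 2.** *The regions $\{s>6\}\subset\Sigma$ belonging to different maximal cyclic subgroups are disjoint. If $\Lambda>40$, there are constants $c=\pm1$ and $A\ne0$ such that, on $\{s\ge20\}$,*
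$$\Big|\frac{F''}{F'}-c\Big|\le e^{10-s},\qquad F'=Ae^{c\zeta+R(\zeta)}\ \text{ with } |R|\le1. \tag{8}$$
*Each vertical line $x+i\mathbb R$ in this region is mapped by $F$ onto a strictly convex Jordan curve $C_x$, traversed once in each period.*

*Proof.* By (6), $T$ moves every point of $\{s>6\}$ by less than $\pi^2/6<2\operatorname{arsinh}1$. Theorem B gives the first assertion.

Suppose that a deck transformation $U$ carries a point of this region into the region. Then the first assertion applies to $T$ and $U^{-1}TU$, so $U$ preserves the set of fixed points of $T$. As there are no elliptic elements, $U\in\langle T\rangle$. Thus $F$ is injective modulo $2\pi i$ on $\{s>6\}$.

In particular, $F$ is univalent in every unit disk centered in $\{s\ge7\}$. The periodic function $q=F''/F'$ therefore satisfies $|q|\le4$ there. Write $q=\sum q_me^{m\zeta}$. Estimate the coefficients with $m<0$ on the line $x=7$, and those with $m>0$ on the line $x=\Lambda-7$. (The latter vanish if $\Lambda=\infty$.) This gives
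$$|q-q_0|\le\frac8{e^{s-7}-1}\le e^{10-s}\qquad(s\ge20).$$

The mean value $q_0$ is the rotation index of the smooth Jordan curve $C_x$, so $c=q_0=\pm1$. The tangent of $C_x$ turns at the rate $\operatorname{Re}q$, which has constant sign. Hence $C_x$ is strictly convex.

Finally, $\log F'-c\zeta$ is periodic and has derivative $q-c$. Its values at two points of $\{s\ge20\}$ therefore differ by at most $(2+\pi)e^{-10}<1$. $\square$

Call $t\in\mathbb R$ *thin* if some nontrivial deck transformation moves it by less than $1/20$.

**Lemma 3.** *If $t$ is not thin, then $|k(t)|\le320$. If $t$ is thin, there is a collar coordinate in which $s>20$ on $[t-1,t+1]$. In any collar coordinate,*
$$|k|\le|y'|+3\quad\text{at all real points where } s\ge20. \tag{9}$$

*Proof.* If $t$ is not thin, then $f$ is univalent in the hyperbolic disk of radius $1/40$ about $t$. This disk contains the Euclidean disk of radius $1/80$, so $|k(t)|\le320$.

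If $t$ is thin, then (6) gives $s(t)>2\pi/(e^{1/20}-1)>100$ in the corresponding coordinate. By (7), $s\ge h\ge h(t)/e>20$ on $[t-1,t+1]$.

For (9) we use
$$\frac{f''}{f'}=\frac{F''}{F'}(\zeta)\,\zeta'+\frac{\zeta''}{\zeta'} .$$
Since $\zeta$ is univalent in $\Sigma$, the last term has modulus at most $8/\pi$ on $\mathbb R$. Because $c=\pm1$, (7) and (8) give $|k|\le|y'|+se^{10-s}+8/\pi\le|y'|+3$. $\square$

It remains to bound $y'$. This is where the bridges enter.

**Lemma 4.** *Suppose that $[\tau_1,\tau_2]\subset[t_-,t_+]$ and that $s>20$ on $[\tau_1,\tau_2]$ in some collar coordinate. Under the hypothesis of Theorem 1,*
$$|y(\tau_2)-y(\tau_1)|\le2\pi(n+4).$$

*Proof.* *Step 1: a bridge across the collar.* The curves $C_x$ of Lemma 2 vary continuously and lie in $\Omega$. Hence $\mathbb C\setminus\Omega=E\cup E'$, where $E$ lies inside all of them and $E'$ lies outside all of them. The set $E$ is compact and $E'$ is closed. Also $E\neq\emptyset$, because $C_x$ is not null-homotopic in $\Omega$.

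If $E'\ne\emptyset$, choose $b\in E$ and $b'\in E'$ at minimal distance. Let $\Delta$ be the open disk with diameter $B=(b,b')$. Each point of $\Delta$ is at distance less than $|b-b'|$ from both $b$ and $b'$, so it lies in neither $E'$ nor $E$. Thus $\Delta\subset\Omega$, and $B$ is a bridge.

If $E'=\emptyset$, choose $b\in E$ with maximal real part. Then $B=b+(0,\infty)$ is a bridge, with $\Delta=\{\operatorname{Re}w>\operatorname{Re}b\}$.

*Step 2: its lifts.* By convexity, $B$ crosses each $C_x$ exactly once, and it does so transversally. The part of $F^{-1}(B)$ in $\{s\ge20\}$ therefore consists of the graphs
$$y=\vartheta(x)+2\pi j,\qquad j\in\mathbb Z,$$
where $\vartheta$ is continuous. Transversality keeps $\arg F'$ in an interval of length $\pi$ along each graph. By (8), the oscillation of $\vartheta$ is at most $\pi+2$.

Let $B_j$ be the lift of $B$ to $X$ that contains the $j$th graph, and let $\Delta_j\supset B_j$ be the corresponding lift of $\Delta$. Since $F$ is injective on each lift of $B$, the arc $B_j$ crosses the line $x=20$ exactly once. In particular the $B_j$ are distinct, and so the $\Delta_j$ are pairwise disjoint.

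Each $B_j$ is a closed subset of $X$ homeomorphic to a line, and so divides $X$ into two components. The two halves of the line $x=20$ lie in different components. Consequently $B_j$ separates $B_{j-1}$ from $B_{j+1}$.

*Step 3: the count.* Let $\widetilde\Gamma=\zeta([t_-,t_+])$, and let $\widetilde J_0$ be the lift of $J_0$ with the same endpoints. We claim that if $\widetilde\Gamma$ meets $B_{j-1}$ and $B_{j+1}$, then $\widetilde J_0$ meets $B_j$.

Between a point on $B_{j-1}$ and a point on $B_{j+1}$, the arc $\widetilde\Gamma$ crosses $B_j$. Neither of these two points lies in $\Delta_j$, and $\widetilde\Gamma\cap\Delta_j$ is connected by Theorem A. Hence the two outer portions of $\widetilde\Gamma$ avoid $\Delta_j$. The endpoints of $\widetilde\Gamma$ are therefore separated by $B_j$, which proves the claim.

Put $W=|y(\tau_2)-y(\tau_1)|$. On $[\tau_1,\tau_2]$, the function $y-\vartheta(x)$ covers an interval of length at least $W-\pi-2$. Thus $\widetilde\Gamma$ meets $m$ consecutive arcs $B_j$, where
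$$m\ge\frac{W-\pi-2}{2\pi}-1 .$$
By the claim, $\widetilde J_0$ meets at least $m-2$ of them, so $m\le n+2$. It follows that $W\le2\pi(n+3)+\pi+2<2\pi(n+4)$. $\square$

### 2.3. Proof of Theorem 1 and Corollary 1

Let $t_-<t<t_+$ and $\delta=\delta(t)$. If $t$ is not thin, then (5) follows from Lemma 3.

If $t$ is thin, Lemma 4 applies to $[t-\delta,t+\delta]$. By (7), $y'$ does not change sign on this interval, and $|y'|\ge e^{-2}|y'(t)|$ there. Hence
$$2\delta e^{-2}|y'(t)|\le2\pi(n+4).$$
Together with (9), this gives $\delta|k(t)|\le\pi e^2(n+4)+3\le320n$. So (5) holds in both cases, and Lemma 1 proves Theorem 1 with $K=e^{640\pi}$. $\square$

We turn to Corollary 1. Part (c) is immediate, since a segment $J_0$ has $n(J_0)=1$.

For (a), choose $\eta>0$ so that $J$ lies in the closed set
$$\Omega_\eta=\{w\in\Omega:\operatorname{dist}(w,\partial\Omega)\ge\eta\}.$$
Let $J_0$ be a Euclidean shortest path in $\Omega_\eta$ with the same endpoints as $J$. On a bridge $B$, the distance to $\partial\Omega$ equals the distance to the nearest finite end of $B$. Hence $B\cap\Omega_\eta$ is convex. By minimality, $J_0$ runs along $B$ between any two of its visits to $B$, so $n(J_0)=1$. The geodesic $\Gamma$ homotopic to $J_0$ therefore satisfies $L(\Gamma)\le KL(J_0)\le KL(J)$.

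For (b), let $B$ be a bridge with disk or half-plane $\Delta$. A subarc of $\Gamma$ between two interior points is the unique shortest path between its ends. By Theorem A, it lies in $\Delta$ whenever its ends do. Since $\Delta$ is open, the lift of $\Gamma$ meets at most one lift of $\Delta$, and hence at most one lift of $B$. Thus $n(\Gamma)=1$, and Theorem 1 applies with $J_0=\Gamma$. $\square$

## 3. Proofs of Theorems 2 and 3

### 3.1. Proof of Theorem 2

We keep the notation of Section 2. The letters $C_1,C_2,\dots$ now denote absolute constants.

By a *passage* we mean a component $Q$ of $\{\tau\in\mathbb R:s(\tau)>20\}$ that has length at least $2$, one collar coordinate being chosen for each maximal cyclic subgroup. By Lemmas 2 and 3, distinct passages are disjoint, and
$$|k|\le320+\sum_Q|y_Q'|\,\mathbf 1_Q ,$$
where $y_Q$ refers to the coordinate belonging to $Q$.

Fix $t$ with $\iota(f(t))\ge\varepsilon$, and put $H=\max\{20,\pi/\varepsilon\}$. Given $Q$, let $t_Q$ be the point of $\overline Q$ nearest to $t$. We claim that $h(t_Q)\le H$. If $t\notin Q$, this holds because $s(t_Q)=20$. If $t\in Q$, it follows from (6), since nontrivial deck transformations move $t$ by at least $2\varepsilon$.

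For $\tau\in Q$ and $u=|\tau-t_Q|$, (7) gives
$$|y_Q'(\tau)|\le\beta(u):=\min\{|p|H^2e^{2u},\,1/|p|\},$$
with $\beta=0$ if $p=0$. Note that $\beta(u)\le He^u$ and $\int_{\mathbb R}e^{-u}\beta(u)\,du\le2H$. Use the first bound for $u\le1$, and the second for $u\ge1$, where $N(u)\le eN(1)e^{-u}$. Since $e^uN(u)$ is decreasing, we obtain
$$\int_QN(t-\tau)|y_Q'(\tau)|\,d\tau\le2e^{-|t-t_Q|}\int_0^\infty N(u)\beta(u)\,du\le C_1He^{-|t-t_Q|}.$$

The passages are disjoint and have length at least $2$, so $\sum_Qe^{-|t-t_Q|}\le C_2$. Therefore $V(t)\le C(1+1/\varepsilon)$, and Lemma 1 proves the first assertion. In particular, (2) holds in all homotopy classes when $\inf\iota>0$.

Conversely, suppose that $\inf\iota=0$, and fix an integer $m\ge2$. By (6), there are collar coordinates and points $\zeta_0=x_0+iy_0$ with $s(\zeta_0)$ arbitrarily large.

The geodesic in $X$ from $\zeta_0$ to $\zeta_0+2\pi im$ has hyperbolic length $l\le2\pi m/h(\zeta_0)$. By (7), its Euclidean length is at most $2\pi me^l$, which tends to $2\pi m$ as $s(\zeta_0)\to\infty$. For large $s(\zeta_0)$, it therefore stays in $|x-x_0|\le1$. By (8), its image $\Gamma$ satisfies
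$$L(\Gamma)\ge2\pi m\,e^{-2}|A|e^{cx_0}.$$

For a competitor, go horizontally from $\zeta_0$ to the line $x=x_0-c\log m$, move up by $2\pi m$, and return horizontally. By (8), its image $J$ satisfies
$$L(J)\le(2+2\pi)\,e\,|A|e^{cx_0}.$$
As $m$ is arbitrary, $L(\Gamma)/L(J)$ is unbounded. $\square$

### 3.2. Proof of Theorem 3 and Corollary 2

We may assume that $g$ is increasing on $\mathbb R$. Since $g$ omits $\pm1$, we can write $g=\sin\psi$ with $\psi$ analytic and $\psi(\mathbb R)=(-\frac\pi2,\frac\pi2)$. The harmonic function $v=\operatorname{Im}\psi$ vanishes on $\mathbb R$ and has no zeros in $S$. As $\psi$ increases on $\mathbb R$, we have $v>0$ in $S$.

The Poisson representation of $v$ reads
$$v(x+iy)=\int_{\mathbb R}\frac{\sin y}{\cosh(x-t)+\cos y}\,d\mu(t)+(ae^x+be^{-x})\sin y,$$
with $\mu\ge0$ and $a,b\ge0$. On $\mathbb R$, the function $v_y=\psi'$ has integral $\pi$. Hence $a=b=0$ and $\mu(\mathbb R)=\pi/2$. Comparing the limits at $\pm\infty$, we find that
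$$\psi(z)=\int_{\mathbb R}\tanh\frac{z-t}2\,d\mu(t).$$

Consequently $\psi$ maps the strip $0\le y\le\pi/2$ into the closed half-disk $D^+=\{|w|\le\pi/2,\ \operatorname{Im}w\ge0\}$. On the line $y=\pi/2$,
$$|\psi'|\le\int_{\mathbb R}\frac{d\mu(t)}{\cosh(x-t)}=v. \tag{10}$$

The function $|\cos w|$ is subharmonic, and in the upper half-plane it increases with $\operatorname{Im}w$. Hence $\Psi(w)=|\cos w|\operatorname{Im}w$ is subharmonic in the interior of $D^+$. Let $\Phi\ge\Psi$ be the harmonic function with the same boundary values on $\partial D^+$. By (10),
$$|g'|\le\Psi\circ\psi\le\Phi\circ\psi\quad\text{on } y=\pi/2 .$$

The function $\Phi\circ\psi$ is bounded, nonnegative and harmonic in $0<y<\pi/2$, and it vanishes on $\mathbb R$. The Poisson formula for this strip and Tonelli's theorem give
$$\int_{\mathbb R}\Phi\big(\psi(x+\tfrac{i\pi}2)\big)\,dx=\frac\pi2\int_{\mathbb R}(\Phi\circ\psi)_y(x)\,dx=\frac\pi2\int_{-\pi/2}^{\pi/2}\partial_\nu\Phi(w)\,dw,$$
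where $\partial_\nu$ is the inner normal derivative.

The right-hand side does not depend on $g$. For $\psi=\frac\pi2\tanh\frac z2$, equality holds in (10), and $\psi$ maps the line $y=\pi/2$ onto the semicircle, where $\Phi=\Psi$. The right-hand side therefore equals the integral of $|\cos w|\,|dw|$ over the semicircle, which is $2M_0$. This proves Theorem 3. $\square$

For Corollary 2, take $\Omega=f(\mathbb D)$ and $\Gamma=C(r,\theta)$. Use the strip model of Section 2.1, in which the covering map is now univalent. The preimage of the segment is an analytic arc. If it lies in $\mathbb R$, there is nothing to prove. Otherwise it meets $\mathbb R$ in finitely many points, and we cut it there.

Each piece $\sigma$ and its mirror image bound a Jordan domain in $\Sigma$. Map $S$ conformally onto this domain, taking $\mathbb R$ to $\sigma$. By symmetry, the line $y=\pi/2$ goes to the real interval between the ends of $\sigma$. By univalence, the composition with the covering map satisfies the hypotheses of Theorem 3, up to a similarity.

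The image of the interval is thus at most $M_0$ times as long as the image of $\sigma$. These intervals cover $[t_-,t_+]$, and summation completes the proof. $\square$
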